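\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\textup{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Quantum trees which maximize higher eigenvalues]{Quantum trees which maximize higher eigenvalues are 3-stars with odd edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A short proof is given of the sharp upper bound for the $k$-th positive Laplacian eigenvalue of a metric tree in terms of its average edge length, including all cases of equality. It rests on one trigonometric identity and the intermediate value theorem. For $k \geq 2$ the maximizers are, up to scaling, the stars with three edges whose lengths are odd integers with sum $2k+1$. This simplifies and corrects a theorem of Rohleder, according to which the star with lengths $2k-1, 1, 1$ is the only maximizer. That uniqueness statement is true for $k = 2$ and false for every $k \geq 3$.
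\end{abstract}

\maketitle

\section{Introduction}

An isoperimetric problem for an eigenvalue asks for its extreme value among all shapes of a given size, and for the shapes which attain it. Here the shapes are compact, connected metric graphs $\Gamma$, and the eigenvalues
\begin{align*}
 0 = \mu_1 (\Gamma) < \mu_2 (\Gamma) \leq \mu_3 (\Gamma) \leq \dots
\end{align*}
are those of the Laplacian with standard vertex conditions. For fixed total length $L$, the minimum of $\mu_2$ was found by Nicaise \cite{N87} and that of each higher eigenvalue by Friedlander \cite{F05}. Upper bounds require more information than $L$, and a natural quantity to fix is the average edge length $\cA = L/E$, where $E$ is the number of edges. Under this constraint $\mu_2$ was maximized among general graphs in \cite{KKMM16} and among trees in \cite{R17}; the optimal trees are the equilateral stars.

The higher eigenvalues of trees were considered by Rohleder in \cite{R22}. His main theorem states that trees with $E \geq 3$ edges obey the sharp bound
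\begin{align}\label{eq:intro}
 \mu_{k+1} (\Gamma) \cA^2 \leq \frac{(2k+1)^2 \pi^2}{36},
\end{align}
and that for $k \geq 2$ the only maximizer is, up to scaling, the star with three edges (the 3-star) of lengths $2k-1, 1, 1$. The purpose of this note is to give a simpler proof. However, the uniqueness assertion cannot be proved as it stands, because it is false. For instance, on the 3-star with edges of unit length the numbers $\sqrt{\mu_j}/\pi$ are
\begin{align*}
 0, \ \tfrac12, \ \tfrac12, \ 1, \ \tfrac32, \ \tfrac32, \ \dots,
\end{align*}
see Example \ref{ex:star}. Hence $\mu_5 \cA^2 = 9 \pi^2/4$, and this equilateral star gives equality in \eqref{eq:intro} for $k = 4$. We prove all other assertions of the theorem and replace uniqueness by the following complete list of maximizers.

\begin{theorem}\label{thm:intro}
Let $k \geq 2$. A finite metric tree $\Gamma$ with at least three edges maximizes $\mu_{k+1}$ among all such trees of the same average edge length if and only if it is a 3-star with edge lengths
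\begin{align*}
 \frac{n_1}{2k+1} L, \quad \frac{n_2}{2k+1} L, \quad \frac{n_3}{2k+1} L,
\end{align*}
where $n_1, n_2, n_3$ are odd positive integers with $n_1 + n_2 + n_3 = 2k+1$.
\end{theorem}

For $k = 2$ the only triple, up to order, is $(3,1,1)$, in agreement with \cite{R22}. For each $k \geq 3$ there are others besides $(2k-1,1,1)$, such as $(2k-3,3,1)$, and the equilateral 3-star is a maximizer whenever $k \equiv 1 \pmod 3$. Figure \ref{fig} shows the case $k = 4$.

\begin{figure}[htb]
 \centering
 \begin{tikzpicture}[scale=0.36]
  \foreach \sh/\la/\lb/\lc in {0/7/1/1, 9/5/3/1, 18/3/3/3}{
   \begin{scope}[shift={(\sh,0)}]
    \draw (180:\la)--(0,0)--(60:\lb);
    \draw (0,0)--(-60:\lc);
    \fill (0,0) circle(0.14);
    \fill (180:\la) circle(0.14);
    \fill (60:\lb) circle(0.14);
    \fill (-60:\lc) circle(0.14);
    \node at (-1.5,-3.7) {$(\la,\lb,\lc)$};
   \end{scope}}
 \end{tikzpicture}
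 \caption{All trees which maximize $\mu_5$ for a given value of $\cA$.}
 \label{fig}
\end{figure}

The inequality \eqref{eq:intro} is also a consequence of the estimate
\begin{align}\label{eq:leaves}
 \mu_{k+1} (\Gamma) \leq \Big( k - 1 + \frac{p}{2} \Big)^2 \frac{\pi^2}{L^2}
\end{align}
for trees with $p$ leaves, due to Ariturk \cite[Theorem 1.1]{A16} and to Berkolaiko, Kennedy, Kurasov and Mugnolo \cite[Theorem 4.9]{BKKM17}. Ariturk also showed that the star with lengths $2k-1, 1, \dots, 1$ attains \eqref{eq:leaves}. A gluing lemma of Serio \cite[Lemma 3.1]{S21}, applied to three Neumann--Dirichlet intervals, shows the same for every star in Theorem \ref{thm:intro}. Thus the ``if'' part of that theorem is implicit in his work, although we have not seen its conflict with \cite{R22} pointed out. None of these results is used below.

The heart of our proof is that the secular determinant of a 3-star, evaluated at the frequency $(j + \frac12) \pi / L$, is $(-1)^j$ times a sum of three squares. The alternating signs give the bound for all $k$ at once, and the vanishing of the squares is the condition for equality. This replaces the separate treatment of $k = 2$, both inductions over $k$ and the equality criterion for edge removal in \cite{R22}, as well as the inductions and case distinctions by which \eqref{eq:leaves} is proved in \cite{A16}. The case $k = 1$ comes out of the same argument.

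The idea of locating the roots of a secular equation between equally spaced points is that of the ``root separators'' of Bl\"umel, Dabaghian and Jensen \cite{BDJ02}, who used it to derive periodic orbit expansions; for 3-stars see also \cite{PB09}. The passage from a tree to a 3-star through its three longest edges follows \cite{R22}, the discussion of equilateral trees follows \cite{R17}, and the lower bound by a Dirichlet condition at the central vertex is as in \cite[Example 2.2]{A16}.

\section{Metric trees and the spectrum of the standard Laplacian}

Throughout, $\Gamma$ is a finite, connected metric tree: each of its $E$ edges $e$ is identified with an interval $[0, L(e)]$, where $0 < L(e) < \infty$, and $L = L(\Gamma)$ is the sum of these lengths. A leaf is a vertex of degree one. A star is a tree whose edges all share one vertex, its center, and a tree is equilateral if all its edges have the same length. The space $H^1 (\Gamma)$ consists of the continuous functions on $\Gamma$ whose restriction to each edge belongs to $H^1$.

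\begin{definition}
The \emph{standard Laplacian} in $L^2 (\Gamma)$ acts as $f \mapsto -f''$ on each edge. Its domain consists of those $f \in H^1 (\Gamma)$ which belong to $H^2$ on each edge and satisfy the Kirchhoff condition: at every vertex, the derivatives of $f$ towards that vertex along the incident edges add up to zero.
\end{definition}

This operator is self-adjoint with discrete spectrum. Its eigenvalues, repeated according to multiplicity, are given by the min-max principle
\begin{align}\label{eq:minMax}
 \mu_j (\Gamma) = \min_{\substack{F \subset H^1 (\Gamma) \\ \dim F = j}} \ \max_{f \in F \setminus \{0\}} \frac{\int_\Gamma |f'|^2 \dd x}{\int_\Gamma |f|^2 \dd x}, \quad j = 1, 2, \dots;
\end{align}
see \cite{BK13} for this background. We allow vertices of degree two. Merging the two edges at such a vertex leaves \eqref{eq:minMax}, and hence the eigenvalues, unchanged. In particular, a path of length $L$ has the Neumann eigenvalues of an interval, $\mu_{k+1} = k^2 \pi^2 / L^2$. We need one more explicit spectrum, which is equally well known.

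\begin{example}\label{ex:star}
Let $\Gamma$ be a star with $E \geq 3$ edges of length $\cA$, parametrized from the leaves. An eigenfunction with eigenvalue $r^2$ equals $a_i \cos (rx)$ on the $i$-th edge. If $\cos (r \cA) \neq 0$, the conditions at the center say that all $a_i$ coincide and $\sin (r \cA) = 0$. If $\cos (r \cA) = 0$, they reduce to $\sum_i a_i = 0$, which gives multiplicity $E - 1$. Therefore, for $m = 0, 1, \dots$,
\begin{align*}
 \frac{\cA \sqrt{\mu_{k+1}}}{\pi} = \begin{cases} m & \text{if } k = mE, \\ m + \frac12 & \text{if } mE < k < (m+1) E. \end{cases}
\end{align*}
In both cases
\begin{align}\label{eq:equilateral}
 \frac{\cA \sqrt{\mu_{k+1}}}{\pi} \leq \frac12 + \frac{k-1}{E},
\end{align}
and equality holds for $k = 1$.
\end{example}

Finally we recall the monotonicity of the eigenvalues under passage to a subtree, cf.\ \cite[Proposition 3.1]{R17}. No information about its cases of equality will be needed.

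\begin{proposition}\label{prop}
If $T$ is a subtree of $\Gamma$ with at least one edge, then $\mu_j (\Gamma) \leq \mu_j (T)$ for all $j$.
\end{proposition}

\begin{proof}
Each component of $\Gamma \setminus T$ is attached to $T$ at exactly one vertex. Hence every $f \in H^1 (T)$ has a unique continuous extension to $\Gamma$ which is constant on each of these components. The extension map is linear and injective, preserves $\int |f'|^2 \dd x$ and does not decrease $\int |f|^2 \dd x$. Now apply \eqref{eq:minMax}.
\end{proof}

\section{The isoperimetric inequality and its cases of equality}

The following theorem is the corrected form of \cite[Theorem 3.1]{R22}. It contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite, connected metric tree with $E \geq 3$ edges, total length $L$ and average edge length $\cA = L/E$, and let $k \geq 1$. Then
\begin{align}\label{eq:bound}
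 \mu_{k+1} (\Gamma) \cA^2 \leq \frac{(2k+1)^2 \pi^2}{36}.
\end{align}
The trees for which equality holds are precisely
\begin{enumerate}
 \item the equilateral stars, if $k = 1$;
 \item the 3-stars all of whose edge lengths are odd multiples of $L/(2k+1)$, if $k \geq 2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The additional maximizers are lost in Step 4 of the proof in \cite{R22}. There the longest edge of a maximizer of $\mu_{k+2}$ is shortened by $\pi / \sqrt{\mu_{k+2}}$, which produces a maximizer of $\mu_{k+1}$. The induction hypothesis is then applied as if the shortened edge were still the longest one. This need not be so: the lengths $(3,3,1)$ turn into $(1,3,1)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first two steps $\Gamma$ is a 3-star with edge lengths $\ell_1, \ell_2, \ell_3$. We identify its $i$-th edge with $[0, \ell_i]$, with the leaf at $0$, and put
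\begin{align*}
 r_j := \Big( j + \frac12 \Big) \frac{\pi}{L}, \quad j = 0, 1, \dots.
\end{align*}
Then \eqref{eq:bound} reads $\mu_{k+1} \leq r_k^2$, and the three lengths are odd multiples of $L/(2k+1)$ if and only if
\begin{align}\label{eq:odd}
 \cos (r_k \ell_1) = \cos (r_k \ell_2) = \cos (r_k \ell_3) = 0.
\end{align}

{\bf Step 1:} every 3-star satisfies $\mu_{k+1} \leq r_k^2$, and equality implies \eqref{eq:odd}. For $r > 0$ write $c_i = \cos (r \ell_i)$ and $s_i = \sin (r \ell_i)$. The function which equals $a_i \cos (rx)$ on the $i$-th edge satisfies all vertex conditions if and only if
\begin{align}\label{eq:system}
 c_1 a_1 - c_2 a_2 = 0, \quad c_2 a_2 - c_3 a_3 = 0, \quad s_1 a_1 + s_2 a_2 + s_3 a_3 = 0.
\end{align}
Thus $r^2$ is an eigenvalue whenever the determinant $D(r)$ of this system vanishes. By the addition formula for the sine,
\begin{align*}
 D(r) = s_1 c_2 c_3 + c_1 s_2 c_3 + c_1 c_2 s_3 = \frac12 \sum_{i=1}^3 \cos (r \ell_i) \sin (rL - r \ell_i).
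\end{align*}
Since $r_j L = (j + \frac12) \pi$, this gives
\begin{align}\label{eq:key}
 D(r_j) = \frac{(-1)^j}{2} \sum_{i=1}^3 \cos^2 (r_j \ell_i).
\end{align}
By the intermediate value theorem, $D$ has a zero $\rho_j \in [r_{j-1}, r_j]$ for each $j = 1, \dots, k$. A number can occur at most twice among $\rho_1 \leq \dots \leq \rho_k$, and it occurs twice only if $\rho_j = \rho_{j+1} = r_j$ for some $j$. In that case \eqref{eq:key} shows that $c_1 = c_2 = c_3 = 0$ at $r = r_j$, so \eqref{eq:system} reduces to one equation and $r_j^2$ is a double eigenvalue. Hence there are at least $k$ eigenvalues in $(0, \rho_k^2]$, counted with multiplicity, and
\begin{align*}
 \mu_{k+1} \leq \rho_k^2 \leq r_k^2.
\end{align*}
If $\mu_{k+1} = r_k^2$, then $D(r_k) = D(\rho_k) = 0$, and \eqref{eq:key} yields \eqref{eq:odd}.

{\bf Step 2:} conversely, \eqref{eq:odd} implies $\mu_{k+1} = r_k^2$. We have $r_k \ell_i = (m_i + \frac12) \pi$ with integers $m_i \geq 0$, and summation gives $m_1 + m_2 + m_3 = k - 1$. The Laplacian on $[0, \ell_i]$ with a Neumann condition at $0$ and a Dirichlet condition at $\ell_i$ has the eigenvalues $(n + \frac12)^2 \pi^2 / \ell_i^2$, $n \geq 0$, of which exactly $m_i$ are smaller than $r_k^2$. Require of $f \in H^1 (\Gamma)$ that it vanish at the center and that, for each $i$, it be orthogonal on the $i$-th edge to the corresponding $m_i$ eigenfunctions. Then $\int |f'|^2 \dd x \geq r_k^2 \int |f|^2 \dd x$ on each edge, and hence on $\Gamma$. As we have imposed only $k$ linear conditions, every $(k+1)$-dimensional subspace of $H^1 (\Gamma)$ contains such an $f \neq 0$. So $\mu_{k+1} \geq r_k^2$ by \eqref{eq:minMax}, and Step 1 gives equality.

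For $k = 1$, condition \eqref{eq:odd} means $\ell_1 = \ell_2 = \ell_3 = L/3$. Thus the theorem is proved for 3-stars and all $k \geq 1$.

{\bf Step 3:} the bound \eqref{eq:bound} holds for every tree $\Gamma$ with $E \geq 3$. Choose three longest edges $e_1, e_2, e_3$, breaking ties arbitrarily, and let $T$ be the smallest subtree containing them. Then
\begin{align}\label{eq:length}
 L(T) \geq L(e_1) + L(e_2) + L(e_3) \geq 3 \cA.
\end{align}
By minimality each leaf of $T$ lies on one of $e_1, e_2, e_3$, and distinct leaves lie on distinct edges. So $T$ has at most three leaves and, up to vertices of degree two, is an interval or a 3-star. Proposition \ref{prop}, Step 1 and \eqref{eq:length} give
\begin{align}\label{eq:chain}
 \sqrt{\mu_{k+1} (\Gamma)} \leq \sqrt{\mu_{k+1} (T)} \leq \frac{(2k+1) \pi}{2 L(T)} \leq \frac{(2k+1) \pi}{6 \cA};
\end{align}
if $T$ is an interval, then $\sqrt{\mu_{k+1} (T)} = k \pi / L(T)$ and the middle inequality holds strictly. This proves \eqref{eq:bound}.

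{\bf Step 4:} a tree other than a 3-star gives equality in \eqref{eq:bound} if and only if it is an equilateral star and $k = 1$. Suppose that $\Gamma$ is not a 3-star and gives equality. Then \eqref{eq:chain} and \eqref{eq:length} consist of equalities. Hence $T$ is not a path and has no edges other than $e_1, e_2, e_3$, so these three edges share a vertex. As $\Gamma \neq T$, we have $E \geq 4$. Moreover, the three longest edges have the same average length as all $E$ edges, which forces $\Gamma$ to be equilateral. But then any three edges could have been chosen in Step 3. So any three edges share a vertex, and $\Gamma$ is an equilateral star.

Finally, let $\Gamma$ be any equilateral star with $E \geq 4$. By \eqref{eq:equilateral},
\begin{align*}
 \frac{\cA \sqrt{\mu_{k+1} (\Gamma)}}{\pi} \leq \frac12 + \frac{k-1}{E} \leq \frac12 + \frac{k-1}{3} = \frac{2k+1}{6}.
\end{align*}
Both inequalities are equalities for $k = 1$, and the second is strict for $k \geq 2$.
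\end{proof}

\begin{remark}
For $k \geq 2$ every maximizer satisfies $\mu_{k+1} = \mu_{k+2}$, as was noted in \cite{R22} for the lengths $(2k-1,1,1)$. Indeed, Step 1 shows that $\mu_{k+1} = r_k^2$ is a double eigenvalue and that $\mu_k \leq r_{k-1}^2 < r_k^2$. Up to scaling and isometry, the maximizers correspond, through the numbers $m_1, m_2, m_3$ of Step 2, to the partitions of $k - 1$ into at most three parts.
\end{remark}

\end{document}
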